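\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\pff}[1]{\noindent{\bf Proof of Theorem #1. }}
\newcommand{\qed}{\null\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hh}{\hat h}

\begin{document}
\title{\Large\bf The number of non-injective specializations\\ of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $K$ be a number field and let $E$ be a nonconstant elliptic curve of rank $r$ over $K(t)$ with $N$ singular fibres. By Silverman's theorem the specialization homomorphism is injective at all but finitely many $t_0\in K$. We prove that the number of exceptions is at most $Cs^{(r+1)/2}$, where $s-1$ is the number of primes at which two singular fibres collide and $C$ depends only on $N$ and $[K:\Q]$. The bound involves neither the height of $E$ nor the heights of its sections, and no torsion is assumed. We also prove that at most $C(\log X)^{(r+1)/2}$ exceptions have height up to $X$, with a constant of the same kind. We apply the results to Mestre's twists of an arbitrary elliptic curve over $\Q$ with $j\ne0,1728$.
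\end{abstract}

\footnotetext{{\it Mathematics Subject Classification.} 11G05, 11G50, 14G40.\\
{\it Key words and phrases.} elliptic surface, specialization homomorphism, canonical height, energy pairing}

\section{Introduction}\label{s1}

Let $K$ be a number field and let
\begin{equation}\label{eq}
E:\ y^2=x^3+Ax+B,\qquad A,B\in K[t],
\end{equation}
be an elliptic curve over $K(t)$. We take \eqref{eq} minimal over $K[t]$, and we assume that $E$ is nonconstant, meaning that it does not come from a curve over $K$. Constant $j$-invariant is allowed. Let $S\subset\PP^1(\overline K)$ be the set of parameters of the singular fibres and put $N=|S|$. The group $E(K(t))$ is finitely generated of rank at most $2N-4$, and the canonical height $\hh$ is positive definite on $E(K(t))\otimes\R$ (see \cite{Sh}). Each $t_0\in\PP^1(K)\setminus S$ gives a specialization homomorphism
$$\sigma_{t_0}:E(K(t))\to E_{t_0}(K),\qquad P\mapsto P(t_0).$$

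N\'eron \cite{Ne} proved that $\sigma_{t_0}$ is injective outside a thin set, and Silverman \cite{Si1} proved that it is injective outside a finite set (see also Tate \cite{Ta}). Silverman's proof bounds the height of $t_0$ in terms of $E$ and a set of generators, and the number of points below such a bound grows exponentially with it. Masser \cite{Ma} showed that the failures are sparse over a base of any dimension, again with constants depending on the family and its sections. For curves with a rational point of order two, Gusi\'c and Tadi\'c \cite{GT} found a test which certifies injectivity at a given $t_0$. Stoll \cite{St} and Billingsley \cite{Bi} developed such descent tests further. These tests are inconclusive on a thin set, which is often infinite. In this paper we bound the number of $t_0$ at which injectivity really fails.

We count a somewhat larger set. Let $\Gamma\subset E(K(t))$ be a subgroup. We call $t_0\in\PP^1(K)\setminus S$ {\it exceptional} for $\Gamma$ if
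$$\hh(P(t_0))\le\hh(P)\quad\text{for some $P\in\Gamma$ of infinite order}.$$
Here the height on the left is the absolute N\'eron--Tate height on $E_{t_0}$. Specialization is always injective on torsion, so $\sigma_{t_0}$ is injective on $\Gamma$ whenever $t_0$ is not exceptional. A prime of $K$ is a {\it collision prime} if two distinct points of $S$ have the same reduction at some place above it. The main results, proved in Section \ref{s3}, are the following.

\begin{theorem}\label{main}
Let $E$ be a nonconstant elliptic curve over $K(t)$ with $N$ singular fibres and $s-1$ collision primes. Let $\Gamma\subset E(K(t))$ be a subgroup of rank $r$. Then at most
$$C\,s^{(r+1)/2}$$
parameters are exceptional for $\Gamma$, where $C$ depends only on $N$ and $[K:\Q]$. In particular, this bounds the number of $t_0$ at which $\sigma_{t_0}$ is not injective on $\Gamma$.
\end{theorem}

For $r=1$ this says that a section of infinite order has at most $Cs$ rational torsion values, however large its degree is. If $A,B\in\Z[t]$ have bounded degree and coefficients of absolute value at most $Y$, then $s\ll\log Y/\log\log Y$. So the whole exceptional set in Silverman's theorem has size polynomial in the number of digits of the equation. When the parameters are ordered by their Weil height $h$, the dependence on the coefficients disappears altogether.

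\begin{theorem}\label{unif}
Let $E$ and $\Gamma$ be as in Theorem \ref{main} and let $X\ge16$. Then at most
$$C\left(\frac{\log X}{\log\log X}\right)^{(r+1)/2}$$
exceptional parameters satisfy $h(t_0)\le\log X$, where $C$ depends only on $N$ and $[K:\Q]$.
\end{theorem}

The conjectural uniform bound for rational points on curves \cite{CHM}, combined with N\'eron's argument, suggests that the number of non-injective specializations is bounded in terms of $N$ and $K$ alone. We do not prove this.

The proofs rest on a theorem of DeMarco and Mavraki \cite{DM}, based on Silverman's work \cite{Si3}, which attaches to a section a measure on the $t$-line at every place. We compare such measures by the energy pairing of Favre and Rivera-Letelier \cite{FRL}, replacing points by small circles as they do and as is done in \cite{DKY}. Grouping sections by their direction in $\Gamma\otimes\R$ is a familiar device, used for elliptic surfaces in \cite{DM2}. The idea of counting small rational points by means of a single worst place comes from arithmetic dynamics, where Benedetto \cite{Be} and Yap \cite{Ya} obtained bounds in terms of the number of bad places for one rational map.

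Here we have to handle all sections at once, and their degrees are unbounded. Two facts make this possible. First, the local heights of a section, divided by its degree, satisfy estimates which depend only on $S$ (Section \ref{s2}). Second, every section has height zero at the singular fibres. This forces its measure to be spread out at some place (Lemma \ref{spread}). In Section \ref{s4} we apply Theorem \ref{main} to Mestre's twists and to a family without $2$-torsion.

\section{Local heights of a section}\label{s2}

In this section we estimate the local heights of a section as functions of $t$. From now on $c$ and $C$ denote positive constants depending only on $N$ and $[K:\Q]$. They may change from line to line.

We may assume that $r\ge1$, so that $N\ge3$. Adjoining the points of $S$ to $K$ multiplies $[K:\Q]$ and $s$ by at most $N!$, so we assume that $S\subset\PP^1(K)$. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $n_v=[K_v:\Q_v]/[K:\Q]$. Put
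$$H=1+\max_{\theta\in S}h(\theta),$$
and let $V$ consist of the infinite places, the places above $2$ and $3$, and the collision primes. Then
\begin{equation}\label{V}
s\le|V|\le Cs,\qquad |V|\le CH/\log 2H.
\end{equation}
To see the last inequality, let $d_v$ be the chordal distance between two points of $S$ at a finite place $v$. By the product formula $\sum_v n_v\log(1/d_v)\le2H$, and a collision above $p$ contributes at least $(\log p)/[K:\Q]$. So the rational primes below $V$ have product at most $e^{CH}$.

We work on the Riemann sphere if $v$ is infinite, and on the Berkovich line over $\C_v$ if $v$ is finite. In the second case $|t-x|_v$ denotes the Hsia kernel (see \cite{BR}). For $a\in\C_v$ and $\rho>0$ let $\omega_{a,\rho}$ be the probability measure with logarithmic potential $\log\max(|t-a|_v,\rho)$. It is the uniform measure on a circle, or the point mass at the boundary point of a disc.

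Let $P\in E(K(t))$ have infinite order. The ratio $\hh(P(t_0))/\hh(P)$ does not change when $P$ is replaced by a multiple. So we always assume that $P$ meets the identity component of every fibre. Let $\lambda_v$ be the N\'eron local height on the fibres, normalized as in \cite[Chapter VI]{Si2}. Let $\lambda_\gamma(P)\in\Q$ be the local height of $P$ at the place $t=\gamma$ of $\overline K(t)$. Put
\begin{equation}\label{defu}
u_v(t)=\frac1{\hh(P)}\Big(\lambda_v(P(t))+\sum_{\gamma\ne\infty}\lambda_\gamma(P)\log|t-\gamma|_v\Big).
\end{equation}
On the projective line the theorem of DeMarco and Mavraki reads as follows.

\begin{theorem}[{\cite[Theorem 1.1 and \S4.1]{DM}}]\label{DM}
For every $v$ there are a probability measure $\mu_v$ and a constant $c_v$ such that
\begin{equation}\label{pot}
u_v(t)=\int\log|t-x|_v\,d\mu_v(x)+c_v.
\end{equation}
The function $u_v-\log^+|t|_v$ extends continuously to the projective line, and it is zero for almost all $v$. Moreover $\sum_vn_v\big(\int u_v\,d\mu_v+c_v\big)=0$.
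\end{theorem}

The measure $\mu_v$ is the normalized curvature of the local height, so it does not depend on the coordinate $t$. We write $u(a)=\sum_vn_vu_v(a)$ for $a\in K$, and $u(\infty)=\sum_vn_vc_v$. By the product formula,
\begin{equation}\label{ua}
u(a)=\hh(P(a))/\hh(P)\qquad(a\in K\setminus S).
\end{equation}
Put $\varepsilon_v=2^{-12}$ for infinite $v$ and $\varepsilon_v=|6|_v^{k}$ for finite $v$, where $k$ is a sufficiently large absolute constant.

\begin{lemma}\label{local}
Let $a\in\C_v$ and $\rho>0$. Assume that no point of $S$ satisfies $0<|t-a|_v<\rho/\varepsilon_v$. For $x\ge0$ put
$$m(x)=\int u_v\,d\omega_{a,\rho e^{-x}}-u_v(a)=\int\log^+\frac{\rho e^{-x}}{|t-a|_v}\,d\mu_v(t).$$
(i) If $j(a)\ne\infty$, then $m(0)\le C$ for infinite $v$ and $m(0)=0$ for finite $v$.\\
(ii) Assume that $j\sim\beta(t-a)^{-b}$ at $a$ with $b\ge1$, and put $\ell=\frac1b\log|\beta|_v-\log\rho$. Then $\ell\ge0$, and $m(M\ell)\le C\ell/(M+1)$ for all $M\ge0$.\\
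(iii) If $v$ is finite, then $|j|_v>1$ holds everywhere or nowhere on the disc $|t-a|_v<\rho$. In case (ii), $\log|j|_v$ has the value $b\ell$ at the boundary point of this disc.
\end{lemma}

\pf We drop the index $v$ from the absolute value. Since $\mu_v$ has mass one,
\begin{equation}\label{lip}
0\le m(x)\le m(0)\le m(x)+x.
\end{equation}
Substitute $t=a+z^{12}$ and let $D$ be the disc $|z|<\rho^{1/12}$. In the variable $z$ the fibre at $0$ is smooth in case (i) and multiplicative in case (ii).

We say that $P$ is {\it uniformized} on a disc about $z=0$ if the following holds there: $E=\mathbb G_m/q^{\Z}$ for an analytic function $q$ with $|q|<1$, which has no zero except at $z=0$ in case (ii), and $P$ is the image of a nowhere vanishing analytic function $U$.

{\it Step 1: uniformization at an infinite place.} On the doubled disc $2D$ the only possible singular fibre is at $0$, and its monodromy is unipotent. Hence $q=e^{2\pi i\tau}$ is single-valued for a suitable period ratio $\tau$. As $P$ meets the identity component, it lifts to a unit $U$ near $0$. This lift continues to all of $2D$. So $P$ is uniformized on $2D$.

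{\it Step 2: a dichotomy at a finite place.} We show that either $P$ is uniformized on $D$, or $|j|\le1$ and $u_v$ is harmonic on $D$.

Start with the disc $|z|^{12}<\rho/\varepsilon_v$. A unit on a disc $|z|<R$ is a constant multiple of a function $1+\phi$ with $|\phi|\le|z|/R$. So it has a square root and a cube root once $R$ is multiplied by $|6|^2$. We shall multiply the radius by a bounded power of $|6|$ a bounded number of times. For large $k$ the resulting disc still contains $D$.

The discriminant $\Delta$ is a unit times a power of $z^{12}$, so it has a square root after shrinking. Over $\C_v(t,\sqrt\Delta)$ the $2$-division field is generated by the cube root of one function. The order of this function at each $z\ne0$ is divisible by $3$, because the $2$-division field is unramified outside $S$. Its order at $z=0$ is divisible by $6$. So after shrinking again the roots $e_1,e_2,e_3$ of $x^3+Ax+B$ are analytic in $z$. Their differences vanish only at $z=0$, and to even order. Number the roots so that $\Lambda=(e_3-e_1)/(e_2-e_1)$ satisfies $|\Lambda(0)|\le1=|1-\Lambda(0)|$. Extracting $\sqrt{e_2-e_1}$ and shrinking once more, we obtain
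$$E:\ y^2=x(x-1)(x-\Lambda),\qquad|\Lambda-\Lambda(0)|<|2|^6.$$

Suppose that $|\Lambda(0)|<|16|$. Then $|\Lambda|<|16|$ and $|j|>1$ on the disc, and the invariants $c_4,c_6$ have no zeros there. So $E$ is the quadratic twist of a Tate curve by a unit, and the twist is trivial after shrinking. The Tate parametrization is a topological covering of Berkovich spaces, and a punctured disc is simply connected. Hence $P$ lifts to a unit $U$ on the punctured disc. Such a unit is a power of $z$ times a unit on the whole disc. Since $P$ meets the identity component, we can remove the power of $z$ by multiplying $U$ by a power of $q$. So $P$ is uniformized on $D$.

Suppose that $|\Lambda(0)|\ge|16|$. Then $|j|\le1$ on the disc. The equation at $z=0$ has discriminant of absolute value at least $|2|^{12}$. So it is brought to a model with good reduction by an integral change of variables whose scaling factor has absolute value at least $|2|$. Since $|\Lambda-\Lambda(0)|<|2|^6$, the same change of variables gives a model over the whole disc whose reduction is one fixed elliptic curve $\widetilde E$. If $x'$ is the new first coordinate of $P$, then $\lambda_v(P)=\frac12\log^+|x'|$. The meromorphic function $x'$ maps no point of the disc to the Gauss point. Indeed, at such a point the reduction of $P$ would be a nonconstant map from $\PP^1$ to $\widetilde E$. By connectedness, either $|x'|\le1$ everywhere or $|x'|>1$ everywhere. So $u_v$ is harmonic outside finitely many classical points. Being continuous, it is harmonic on $D$, and $m(0)=0$.

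In the uniformized case $|j|=|q|^{-1}$, and $q$ is a unit times a power of $z$. This proves (iii).

{\it Step 3: the estimates.} It remains to treat a uniformized $P$. Put $f=-\log|U|$ and $g=-\log|q|$. By \cite[VI.3.4 and VI.4.2]{Si2},
\begin{equation}\label{theta}
\lambda_v(P)=\frac{f^2}{2g}-\frac f2+\frac g{12}-\log\Big|(1-U)\prod_{n\ge1}(1-q^nU)(1-q^nU^{-1})\Big|.
\end{equation}
Thus $\hh(P)u_v-f^2/2g$ is continuous, and it is harmonic outside a finite set of classical points. Hence it is harmonic on the whole disc. In case (i) we replace $f$ by $f-f(0)g/g(0)$, which changes $f^2/2g$ by a harmonic function. Now in both cases $f$ is harmonic and $f^2/2g$ vanishes at $0$. Therefore $\hh(P)m(x)$ is the mean of $f^2/2g$ over the circle $|z|^{12}=\rho e^{-x}$. For finite $v$ the mean is the value at the corresponding Berkovich point.

Let $F(x)$ and $G(x)$ be the means of $f^2/\hh(P)$ and of $g$ over this circle. The function $g$ is positive and harmonic on the punctured disc. For infinite $v$, Harnack's inequality on the annulus between half and twice the radius shows that $cG(x)\le g\le CG(x)$ on the circle. So for every $v$,
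\begin{equation}\label{FG}
c\,F(x)/G(x)\le m(x)\le C\,F(x)/G(x)\qquad(x>0).
\end{equation}

Consider case (i). For finite $v$ the function $f$ is constant, hence zero, and $m(0)=0$. For infinite $v$ the function $G$ is constant, and the Fourier expansion of $f$ gives $F(x)\le e^{-x/6}F(0)$. So $m(x)\le Ce^{-x/6}m(0)$. For a suitable constant $x$ this is at most $m(0)/2$, and \eqref{lip} gives $m(0)\le C$.

Consider case (ii). Here $q$ is $z^{12b}$ times a unit with value $1/\beta$ at $0$. So $G(x)=b(\ell+x)$, and in particular $\ell\ge0$. The function $F$ is non-increasing because $f^2$ is subharmonic. By \eqref{FG} we get $m(x)\le Cm(x_0)(\ell+x_0)/(\ell+x)$ for $0<x_0<x$. Letting $x_0\to0$ gives
\begin{equation}\label{decay}
m(x)\le C\,m(0)\,\frac{\ell}{\ell+x}\qquad(x>0).
\end{equation}
If $\ell=0$, then $m$ vanishes. Otherwise take $x=2C\ell$. Then $m(x)\le m(0)/2$, and \eqref{lip} gives $m(0)\le4C\ell$. Inserting this in \eqref{decay} proves (ii).
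\qed

\begin{lemma}\label{zero}
(i) $u(a)=0$ for every $a\in S$.\\
(ii) $\mu_v=\omega_{0,1}$ for every $v\notin V$.
\end{lemma}

\pf (i) We claim that there is $\Phi\in K(t)^\times$, independent of $v$, such that
\begin{equation}\label{Phi}
\lambda_v(P(t))=\tfrac1{12}\log|\Phi(t)|_v+o(1)\qquad(t\to a).
\end{equation}
If $j(a)\ne\infty$, the fibre at $a$ is additive. As $P$ meets its identity component, $P$ meets the zero section of the smooth model in the variable $z$. The behaviour of the N\'eron function at the origin then gives \eqref{Phi} with $\Phi=x(P)^6/\Delta$.

Let $j(a)=\infty$. The short Weierstrass equation of the Tate curve has coefficients $-\frac1{48}+O(q)$ and $\frac1{864}+O(q)$. On it $P$ has first coordinate $\frac1{12}+\frac U{(1-U)^2}+O(q)$. Comparing this equation with \eqref{eq}, we see that
$$\xi:=-\frac{A\,x(P)}{18B}-\frac1{12}\ \sim\ \frac U{(1-U)^2}\qquad(t\to a).$$
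So \eqref{theta} gives \eqref{Phi} with $\Phi=\xi^6j$.

By \eqref{defu} and \eqref{Phi}, there are $\Psi\in K(t)^\times$ and $\eta>0$, independent of $v$, such that $u_v(t)=\eta\log|\Psi(t)|_v+o(1)$ as $t\to a$. For $a=\infty$ the same holds with $u_v-\log|t|_v$ in place of $u_v$. The left side is bounded near $a$, so $\Psi(a)\in K^\times$. The product formula now gives $u(a)=0$.

(ii) Each residue class contains at most one point of $S$. We take that point as its centre if there is one. Then Lemma \ref{local} applies to each class with $\rho=1$, using the coordinate $1/t$ for the class of $\infty$. If $j$ has a pole, then it also has a zero. By Lemma \ref{local}(iii) for the class of that zero, $|j|_v\le1$ at the Gauss point. Hence $\ell=0$ at every pole of $j$. So $m(0)=0$ for every residue class, which means that $\mu_v$ gives no mass to any of them.
\qed

\section{Counting the exceptional parameters}\label{s3}

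In this section we prove Theorem \ref{main} and Theorem \ref{unif}. We first sum the local estimates over all places.

By a {\it potential} we mean a family $u=(u_v)$ of the form \eqref{pot} such that $u_v-\log^+|t|_v$ is continuous on the projective line for all $v$ and is zero for almost all $v$. Examples are the potential \eqref{defu} of a section and the standard potential $u_0=(\log^+|t|_v)$. For two potentials put
$$u\cdot u'=\sum_vn_v\Big(\int u_v\,d\mu'_v+c'_v\Big)=\sum_vn_v\Big(\iint\log|t-x|_v\,d\mu_v\,d\mu'_v+c_v+c'_v\Big).$$
This pairing is symmetric and affine in each variable. We have $u_0\cdot u_0=0$, and $u\cdot u=0$ for the potential of a section by Theorem \ref{DM}.

The local energy $I_v(\nu,\nu')=-\iint\log|t-x|_v\,d\nu\,d\nu'$ is positive semidefinite on differences of probability measures with continuous potentials \cite{FRL}. Hence
\begin{equation}\label{norm}
\|u-u'\|^2:=2u\cdot u'-u\cdot u-u'\cdot u'=\sum_vn_vI_v(\mu_v-\mu_v',\mu_v-\mu_v')
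\end{equation}
is a sum of nonnegative terms, and $\|\cdot\|$ is a Euclidean seminorm. If $u\cdot u=u'\cdot u'=0$, then $2u\cdot u'=\|u-u'\|^2\ge0$. In this case the Cauchy--Schwarz inequality for $u-u'$ and $w-u'$ says that, for every potential $w$,
\begin{equation}\label{CS}
(u\cdot u'+u'\cdot w-u\cdot w)^2\le2\,(u\cdot u')\,(2u'\cdot w-w\cdot w).
\end{equation}

We now attach a potential $w_a$ to each $a\in K$. Put
$$\rho_v=\varepsilon_v\min\big(1,\ |a-\theta|_v:\theta\in S\setminus\{a,\infty\}\big).$$
Then Lemma \ref{local} applies to $a$ and $\rho_v$, and
$$\sum_vn_v\log(1/\rho_v)\le C+\sum_{\theta\ne a,\infty}h(a-\theta)\le C(h(a)+H).$$
If $j(a)\ne\infty$, put $\rho_v'=\rho_v$. If $j(a)=\infty$, let $\ell_v$ be as in Lemma \ref{local}(ii) and put $\rho'_v=\rho_ve^{-M\ell_v}$, where $M\ge1$ is a parameter. Since $\beta\in K^\times$, almost all $\ell_v$ vanish and $\sum n_v\ell_v=\sum n_v\log(1/\rho_v)$. In both cases we define
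$$w_a=\big(\log\max(|t-a|_v,\rho'_v)\big)_v.$$
Then $w_a\cdot w_a=\sum n_v\log\rho'_v$. By subharmonicity $u'\cdot w_a\ge u'(a)$ for every potential $u'$. Using $\rho_v'\le1$ and the product formula, we get
\begin{equation}\label{w0}
h(a)\le u_0\cdot w_a\le h(a)+1,\qquad w_a\cdot w_{a'}\ge0\quad(a\ne a').
\end{equation}
For the potential $u$ of any section, Lemma \ref{local} and Lemma \ref{zero}(i) give
\begin{align}
0\le u\cdot w_a-u(a)&\le C,&-w_a\cdot w_a&\le C(h(a)+H)&&(a\notin S),\label{w1}\\
0\le u\cdot w_a&\le C(1+H/M),&-w_a\cdot w_a&\le CMH&&(a\in S).\label{w2}
\end{align}
The constants here do not depend on $M$. Below, ``$H$ is large'' means that $H$ exceeds a constant depending only on $N$ and $[K:\Q]$.

\begin{lemma}\label{size}
Let $u$ be the potential of a section. Then:\\
(i) $u\cdot u_0\le CH$, and $u\cdot u_0\ge cH$ if $H$ is large.\\
(ii) $|u(a)-h(a)|\le C\sqrt{H(H+h(a))}$ for all $a\in K\setminus S$.
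\end{lemma}

\pf Put $\kappa=u\cdot u_0$. Choose a finite point $a\in S$ with $h(a)=H-1$. By \eqref{CS}, \eqref{w0} and \eqref{w2},
$$\kappa+H\le C(1+H/M)+C\sqrt{\kappa MH}.$$
Taking $M=1$ gives $\kappa\le CH$. If $M$ is a large constant and $H$ is large, the first term on the right is at most $H/2$, and we get $\kappa\ge cH$. For $a\notin S$, we use \eqref{w1} in place of \eqref{w2} and obtain
$$|u(a)-h(a)|\le\kappa+C+C\sqrt{\kappa(h(a)+H)}.$$
This proves (ii).
\qed

By \eqref{ua} and Lemma \ref{size}(ii), every exceptional $a\in K$ satisfies
\begin{equation}\label{bdd}
h(a)\le CH,\qquad \hh(Q(a))\le CH\,\hh(Q)\quad\text{for all }Q\in\Gamma\otimes\R.
\end{equation}
The second inequality follows from the first for $Q\in\Gamma$. It extends to $\Gamma\otimes\R$ because both sides are quadratic forms.

Different exceptional parameters come from different sections. The next lemma shows that many of them are nevertheless close to the potential of a single section.

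\begin{lemma}\label{cluster}
Let $T\subset K$ be a nonempty finite set of exceptional parameters and let $0<\delta\le1$. There are a subset $T'\subset T$ with $|T'|\ge c\,\delta^{(r-1)/2}|T|$ and a section with potential $u$ having the following property. If $a_1,\dots,a_n\in T'$ are distinct and $w=\frac1n\sum w_{a_i}$, then
$$-w\cdot w\le CH/n,\qquad\|u-w\|^2\le C(1+\delta H+H/n).$$
\end{lemma}

\pf For each $a\in T$ there is $P_a\in\Gamma\otimes\R$, a real multiple of a section, with $\hh(P_a)=1$ and $\hh(P_a(a))\le1$. The unit sphere of $\Gamma\otimes\R$ can be covered by $C\delta^{-(r-1)/2}$ sets of diameter at most $\sqrt\delta$. Let $T'$ be a largest subset of $T$ whose vectors $P_a$ lie in one of these sets. Fix $a_0\in T'$, and let $u$ be the potential of a section proportional to $P_{a_0}$. For $a\in T'$ we get from \eqref{bdd} that
$$u(a)=\hh(P_{a_0}(a))\le2\hh(P_a(a))+2\hh\big((P_{a_0}-P_a)(a)\big)\le2+C\delta H.$$
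So $u\cdot w\le C(1+\delta H)$ by \eqref{w1}. By \eqref{w0}, \eqref{w1} and \eqref{bdd},
$$-w\cdot w\le-\frac1{n^2}\sum_iw_{a_i}\cdot w_{a_i}\le CH/n.$$
The lemma follows because $\|u-w\|^2=2u\cdot w-w\cdot w$.
\qed

We next show that, at some place, the measure of a section has substantial weight well inside a certain circle and also well outside it. We write $x_+=\max(x,0)$.

\begin{lemma}\label{spread}
Assume that $0,1,\infty\in S$ and that $H$ is large. For every section there are $v\in V$, $\alpha\in\R$ and $L\ge1$ such that both functions
$$\psi^+=\min\big(L,(\log|t|_v-\alpha)_+\big),\qquad\psi^-=\min\big(L,(\alpha-\log|t|_v)_+\big)$$
satisfy
$$\frac{n_v}L\Big(\int\psi^\pm\,d\mu_v\Big)^2\ge\frac{cH}{|V|}.$$
\end{lemma}

\pf For each place put $\alpha_v=\int\log|t|_v\,d\mu_v=u_v(0)-c_v$ and
$$p_v=\int(\log|t|_v-\alpha_v)_+\,d\mu_v=\int(\alpha_v-\log|t|_v)_+\,d\mu_v.$$
By Lemma \ref{zero} we have $\alpha_v=p_v=0$ for $v\notin V$, and $\sum n_vc_v=\sum n_v\alpha_v=0$. So $u_1=(\max(\log|t|_v,\alpha_v))_v$ is a potential, and
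$$u_1\cdot u_1=0,\qquad\kappa_1:=u\cdot u_1=\sum_vn_vp_v,\qquad u_0\cdot u_1=\sum_vn_v(\alpha_v)_+=u_1(1).$$

We first show that $\kappa_1\ge cH$. Since $(\alpha_v)_+\le\int\log^+|t|_v\,d\mu_v$, we have $u_1(1)\le u\cdot u_0\le CH$. For the potential $w_1$ of the point $1\in S$ this gives
$$u_1(1)\le u_1\cdot w_1\le u_0\cdot w_1+\sum_vn_v(\alpha_v)_+\le CH.$$
Now \eqref{CS} for $u,u_1,w_1$, together with \eqref{w2}, gives
$$u_0\cdot u_1=u_1(1)\le C(1+H/M)+C\sqrt{\kappa_1MH}.$$
By Lemma \ref{size}(i) and the triangle inequality for $\|\cdot\|$,
$$cH\le u\cdot u_0\le2\kappa_1+2\,u_0\cdot u_1.$$
Taking $M$ to be a large constant, we conclude that $\kappa_1\ge cH$.

Next we cut off the tails of the measures. Let $e^{-x_v}$ be the radii $\rho'_v$ attached to the point $0\in S$ with a new parameter $M$. Let $e^{-x'_v}$ be the radii attached to $\infty$ in the coordinate $1/t$. This change of coordinate does not affect $H$. Put
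$$\tau_v=\int\big((-\log|t|_v-x_v)_++(\log|t|_v-x'_v)_+\big)\,d\mu_v.$$
The two integrals are the quantities $m$ of Lemma \ref{local} for these radii. So \eqref{w2}, applied in both coordinates, gives
$$\sum_vn_v\tau_v\le C(1+H/M),\qquad\sum_vn_v(x_v+x'_v)\le CMH.$$
Since $H$ is large, we can choose a constant $M$ with $\sum n_v\tau_v\le\kappa_1/2$.

For $v\in V$ put $L_v=1+|\alpha_v|+x_v+x'_v$ and $p_v'=(p_v-\tau_v)_+$. The functions $\psi^\pm$ formed with $\alpha_v$ and $L_v$ satisfy $\int\psi^\pm d\mu_v\ge p'_v$. We have $\sum_Vn_vp_v'\ge\kappa_1/2\ge cH$. We also have $\sum_Vn_vL_v\le CH$, by \eqref{V} and because $\sum n_v|\alpha_v|=2u_1(1)$. By the Cauchy--Schwarz inequality,
$$\sum_{v\in V}\frac{n_v\,(p_v')^2}{L_v}\ge cH.$$
The largest term of this sum gives the required place.
\qed

\pff{\ref{main}}
We apply a M\"obius transformation which sends three points of $S$ to $0,1,\infty$. It has good reduction at every prime which is not a collision prime, so it creates no new collision primes. It does not change the number of exceptional parameters. So we may assume that $0,1,\infty\in S$.

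By \eqref{bdd} and Northcott's theorem the set $T$ of exceptional parameters is finite. For the same reason $|T|\le C$ if $H$ is bounded. So assume that $H$ is large and that $T$ is nonempty.

Let $\delta=\delta_0/|V|$, where $\delta_0$ is a small constant. Take $T'$ and $u$ from Lemma \ref{cluster}, and then $v,\alpha,L$ from Lemma \ref{spread}. At least half of the elements $a$ of $T'$ satisfy $\log|a|_v\le\alpha$, or at least half satisfy $\log|a|_v\ge\alpha$. So there are distinct $a_1,\dots,a_n\in T'$, with $n\ge|T'|/2$, at all of which one function $\psi\in\{\psi^+,\psi^-\}$ vanishes.

Let $w=\frac1n\sum w_{a_i}$ and let $\omega$ be its measure at $v$. Since $0\in S$, the radius attached to $a_i$ is at most $\varepsilon_v|a_i|_v$. So $\log|t|_v$ differs from $\log|a_i|_v$ by at most $1$ on the corresponding circle, and $\int\psi\,d\omega\le1$.

Up to a constant, $\psi$ is the logarithmic potential of $\nu=\omega_{0,e^\alpha}-\omega_{0,e^{\alpha\pm L}}$. Hence $I_v(\nu,\nu)=-\int\psi\,d\nu=L$. The Cauchy--Schwarz inequality for $I_v$ and \eqref{norm} give
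$$\frac{n_v}L\Big(\int\psi\,d(\mu_v-\omega)\Big)^2\le n_vI_v(\mu_v-\omega,\mu_v-\omega)\le\|u-w\|^2.$$
As $n_v/L\le1$, Lemma \ref{spread} and Lemma \ref{cluster} now give
$$\frac{cH}{|V|}\le2+2\|u-w\|^2\le C\Big(1+\frac{\delta_0H}{|V|}+\frac Hn\Big).$$
By \eqref{V} we have $H/|V|\ge c\log2H$. So for large $H$ and small $\delta_0$ the first two terms on the right contribute at most half of the left side. It follows that $n\le C|V|$. Therefore
$$|T|\le C\delta^{-(r-1)/2}\,n\le C|V|^{(r+1)/2}\le Cs^{(r+1)/2}.$$
\qed

\pff{\ref{unif}}
We keep the given coordinate $t$ and discard $t_0=\infty$. Let $T$ be the set of exceptional $a\in K$ with $h(a)\le\log X$, and let $\delta$ be a small constant. If $\delta H\le\log X$, then $s\le C\log X/\log\log X$ by \eqref{V}, and the result follows from Theorem \ref{main}.

Assume that $\delta H>\log X$ and that $T$ is nonempty. Then $\delta H>1$, so $H$ is large. Take $T'$ and $u$ from Lemma \ref{cluster}. Put $n=|T'|$ and let $w$ be the mean of the $w_a$ for $a\in T'$. By \eqref{w0},
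$$\|u_0-w\|^2=2u_0\cdot w-w\cdot w\le C(\delta H+H/n),$$
and $\|u-w\|^2$ satisfies a bound of the same form. By Lemma \ref{size}(i),
$$cH\le\|u-u_0\|^2\le C(\delta H+H/n).$$
For small $\delta$ this gives $n\le C$, and hence $|T|\le C$.
\qed

\begin{remark}
The height bound in \eqref{bdd} alone would allow $e^{CH}$ exceptional parameters. Theorem \ref{main} and \eqref{V} give at most $C(H/\log2H)^{(r+1)/2}$. When the number of collision primes is bounded, the number of exceptional parameters is bounded as well, however large these primes are.
\end{remark}

\section{Application to Mestre's twists}\label{s4}

In this section we apply Theorem \ref{main} to two families. For individual members of the first, an injective specialization was found by computation in \cite{GT}. We write $\omega(n)$ for the number of prime divisors of $n$.

\begin{example}
Let $a,b$ be integers with $d=6ab(4a^3+27b^2)\ne0$, and put
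$$g=-ab\,(t^2+1)\big(b^2(t^4+t^2+1)^3+a^3t^4(t^2+1)^2\big).$$
Mestre \cite{Me} (see also \cite[Section 4]{GT}) showed that the twist $g\,y^2=x^3+ax+b$ has independent points $P,Q$ over $\Q(t)$ with
$$x(P)=-\frac ba\cdot\frac{t^4+t^2+1}{t^2+1},\qquad x(Q)=\frac{x(P)}{t^2}.$$
There is an absolute constant $C$ such that $P(t_0)$ and $Q(t_0)$ are independent for all but at most $C\,\omega(d)^{3/2}$ rational numbers $t_0$.
\end{example}

\pf Let $p$ be a prime not dividing $d$. Modulo $p$ the function
$$J(z)=\frac{(z^2+z+1)^3}{z^2(z+1)^2}$$
has degree $6$ and is branched only over $0$, $27/4$ and $\infty$. Indeed, $256J(z)$ is the $j$-invariant of the Legendre curve with parameter $-z$. The value $-a^3/b^2$ is not a branch point. So $J(z)=-a^3/b^2$ has six distinct solutions, and none of them is $0$, $-1$ or $\infty$. The roots of $g$ are the square roots of these solutions and of $-1$. Thus $g$ has $14$ distinct roots modulo $p$.

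Since $g$ has even degree, $S$ is the set of its roots. So $N=14$, and every collision prime divides $d$. Now apply Theorem \ref{main} to the group generated by $P$ and $Q$.
\qed

The second family has no rational point of order two. Its member with $a=1$ is used in \cite[Section 3]{GT} to show that the test given there does not extend directly to such curves.

\begin{example}
There is an absolute constant $C$ with the following property. For every integer $a\ne0$, the points $(0,t_0)$ and $(a,t_0)$ are independent on
$$y^2=x^3-a^2x+t_0^2$$
for all but at most $C\,\omega(6a)^{3/2}$ rational numbers $t_0$.
\end{example}

\pf Over $\overline\Q$, rescaling $x,y,t$ reduces the family to $y^2=x^3-x+t^2$. On this curve $(0,t)$ and $(1,t)$ are independent (see \cite[Section 3]{GT}). The set $S$ consists of $\infty$ and the four roots of $27t^4-4a^6$. So $N=5$, every collision prime divides $6a$, and Theorem \ref{main} applies with $r=2$.
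\qed

\end{document}
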